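\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newtheorem{Postulate}{Postulate}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newenvironment{Proof}[1][Proof]{\medskip\noindent #1: }{\hfill$\Box$\medskip}

\title{When does the algorithmic Markov condition\\ identify the causal direction?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algorithmic Markov condition suggests accepting $X\to Y$ only if $P(X)$ and $P(Y|X)$ share no algorithmic information. This rule orients an arrow only when it fails in the opposite direction. We determine when it can hold in both directions for finite variables. No model class is assumed, and complexity is measured at finite precision, so the probabilities may be arbitrary real numbers.

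We prove that a strictly positive table of full row rank satisfies the rule in both directions only if $P(X)$ is an incompressible point of a simple log-linear family. In particular, the effective dimension of $P(X)$ exists and is an integer. For square tables we obtain a necessary and sufficient condition. For almost every mechanism, the direction is identified unless $P(X)$ has dimension zero or maximal dimension. The proof extracts a sum-product structure from Bayes' rule.

We also derive conditions under which an entire causal graph is identified, and a decidable rule that is consistent against every anticausal prior with independent Markov kernels.
\end{abstract}

\section{Introduction to causal inference from independent Markov kernels}

Conditional independence tests cannot distinguish $X\to Y$ from $Y\to X$. Janzing and Sch\"olkopf \cite{JS} used their algorithmic Markov condition to justify a stronger rule, also formulated by Lemeire and Dirkx \cite{LD}: the Markov kernels of the causal graph should be algorithmically independent. For $X\to Y$ this gives, up to a constant,
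\begin{equation}\label{weak}
K(P(X))+K(P(Y|X))\le K(P(Y))+K(P(X|Y))\,,
\end{equation}
where $K$ denotes prefix Kolmogorov complexity. Many methods of causal discovery take (\ref{weak}) as their starting point \cite{MV}. But it says nothing about the direction if both sides agree. We ask for which distributions they do.

\subsection{The postulate at finite precision}

A probability may be uncomputable, and no sample determines it exactly. For this reason \cite[Section 3.1]{JS} recommends describing probabilities to a given accuracy. We make this precise in the manner of effective dimension theory \cite{May,CL}.

For a real vector $z$ let $z_r:=\lfloor 2^rz\rfloor$, componentwise, and set
\[
K_r(z):=K(z_r),\quad K_r(z|z'):=K(z_r|z'_r),\quad I_r(z:z'):=K_r(z)+K_r(z')-K_r(z,z')\,.
\]
The limit of $K_r(z)/r$, if it exists, is the {\it dimension} of $z$. The following standard facts hold up to $O(\log r)$ \cite{LV,CL}. The chain rule is valid. A computable smooth map increases neither complexity nor mutual information, and it preserves both if its derivative at the given point is injective. The logarithm of the size of an enumerable set bounds the complexity of its elements, given the enumeration. All constants may depend on the distribution under consideration.

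\begin{Postulate}[independent kernels at finite precision]${}$\\
A directed acyclic graph (DAG) is {\em admissible} for $P$ only if $P$ is Markovian relative to it and
\[
K_r(P)=\sum_j K_r(P(X_j|PA_j))+o(r)\,.
\]
We call every DAG with these two properties admissible.
\end{Postulate}

Until Section~\ref{Sec:Rules}, $P$ is the joint distribution of two variables with $k\ge2$ and $l$ values, written as a $k\times l$ table. {\it We assume that $P$ is strictly positive and has rank $k$.} Tables of rank $l$ are covered by exchanging $X$ and $Y$. Some assumptions of this kind are needed, since no asymmetry can be expected if $X=Y$ or if $X$ and $Y$ are independent. We write $p:=P(X)$, $q:=P(Y)$ and
\[
S_r:=I_r(p:P(Y|X))+I_r(q:P(X|Y))\,.
\]
Both directions are admissible exactly when $S_r=o(r)$.

\subsection{Seeking identifiability without a model class}

Dependence of the anticausal kernels has been established for particular models: Gaussian mixtures and product constructions \cite{JS}, and additive noise \cite{JSt}. Deterministic relations have been treated with an information-geometric substitute for the postulate \cite{IGCI}. Its relation to faithfulness is studied in \cite{LJ,Lem}. Guo et al.\ \cite{Guo} identify graphs from a statistical version of independence, using data from many environments rather than one distribution.

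The Bayesian form of our question asks which priors make marginal and conditional independent in both directions. Dhir et al.\ \cite{Dhir} show that this property is necessary for two Bayesian causal models to be indistinguishable. Geiger and Heckerman \cite{GH} characterize the Dirichlet prior by a stronger property, assuming a positive density. Byrne and Dawid \cite{BD} exploit the independence of odds ratios and marginals under such priors, and Lemma~\ref{odds} below starts from an algorithmic analog of this fact.

An individual distribution need not lie in any smooth family. We must therefore also exclude fractal configurations, and this leads to the sum-product phenomenon. Additive subgroups of $\R$ exist in every dimension \cite{EV}, whereas Borel subrings do not \cite{EM,Bou}. Raz and Zahl \cite{RZ} prove related expansion theorems for nonlinear functions of real variables, under non-concentration hypotheses. Bays and Breuillard \cite{BB} treat higher dimensions for exact cardinalities and sets in general position. We need finite precision in arbitrary dimension, and our hypotheses supply neither non-concentration nor general position. Our main external tool is a theorem of He and de Saxc\'e \cite{HS}, which builds on \cite{He}. We also borrow the replacement of a string by a set of similar strings \cite{HRSV}, and linearization on ranges of scales as used in fractal geometry \cite{Hoch}.

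Section~\ref{Sec:Both} states the main theorems and reduces them to one lemma. Section~\ref{Sec:SP} proves that lemma. Section~\ref{Sec:Rules} derives inference rules for larger graphs and for finite samples.

\section{Distributions that satisfy the postulate in both directions}\label{Sec:Both}

\subsection{Log-linear families}

Let $E_X$ be the space of real functions of $X$ modulo constants. We identify it with $\R^{k-1}$ by the coordinates $\xi_i-\xi_1$, and define $E_Y$ likewise. For a positive vector $v$, let $[v]$ be the class of $\ln v$. A subspace $V$ is {\it rational} if it is the kernel of an integer matrix $\lambda$. Then $z\bmod V$ stands for $\lambda z$; the choice of $\lambda$ does not affect our estimates.

\begin{Definition}[filling a subspace]${}$\\
The distribution $p$ {\em fills} a rational subspace $V\subset E_X$ if
\[
K_r([p]\bmod V)=o(r)\quad\hbox{and}\quad K_r(p)=r\dim V+o(r)\,.
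\]
\end{Definition}

In words, the log-linear family $[p]+V$ is simple, and the position of $p$ within it is incompressible. The families that can occur are constrained by the operator
\[
M:E_X\to E_X,\qquad M\xi:=\E\big[\,\E[\xi(X)|Y]\,\big|X\big]\,.
\]
It is induced by the matrix ${\rm diag}(p)^{-1}P\,{\rm diag}(q)^{-1}P^T$ and is invertible because $P$ has rank $k$.

\begin{Theorem}[rigidity of two-way independence]\label{rigid}${}$
\begin{enumerate}
\item[I.] If $X\to Y$ and $Y\to X$ are both admissible, then $p$ fills a rational $M$-invariant subspace. In particular, $K_r(p)/r$ converges to an integer.
\item[II.] If $\liminf S_r/r=0$, then $M$ has a rational invariant subspace whose dimension lies between $\liminf K_r(p)/r$ and $\limsup K_r(p)/r$.
\end{enumerate}
\end{Theorem}

Call $P$ {\it irreducible} if $0$ and $E_X$ are the only rational $M$-invariant subspaces. This is automatic for binary $X$. It also holds for every $p$ and almost every mechanism. Indeed, there are countably many rational $V$, and $MV\subset V$ is an algebraic condition on the mechanism. To violate it for $0\ne V\ne E_X$, take $P(j|i)=(1+\epsilon a_ib_j)/l$, where $b\neq0$ sums to zero and $a\notin V$ is centered and correlated with some element of $V$. Then $M\xi$ is a fixed nonzero multiple of ${\rm Cov}(a,\xi)\,a$.

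\begin{Corollary}[identifiability]\label{ident}${}$\\
Let $X\to Y$ be admissible and let $p$ have dimension $s$. Assume that $s$ is not an integer, or that $P$ is irreducible and $0<s<k-1$. Then $Y\to X$ is not admissible, and for some $c>0$ and all large $r$,
\[
K_r(P(Y))+K_r(P(X|Y))\ge K_r(P(X))+K_r(P(Y|X))+cr\,.
\]
\end{Corollary}

This follows from part II, since the difference of the two total complexities is $S_r+o(r)$.

It would not suffice to compare the two marginals. Let $P(X=1)$ and $a$ be independent random numbers whose binary digits vanish outside the blocks $[j^2,j^2+j)$, $j\ge2$. Let $P(Y=1|X)=a+X/4$ for $X\in\{0,1\}$. Addition almost preserves the digit pattern, so both marginals have dimension $1/2$, and both are independent of $P(Y|X)$. Corollary~\ref{ident} nevertheless rejects $Y\to X$.

For square tables we can list all exceptions. Let $\theta_{ij}:=P_{ij}P_{11}/(P_{i1}P_{1j})$ be the odds ratios.

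\begin{Definition}[conjugate pair]${}$\\
Subspaces $V\subset E_X$ and $W\subset E_Y$ are {\em conjugate} for $P$ if
\[
\big[\E[e^{\eta(Y)}|X]\big]\in V\quad\forall\eta\in W,\qquad
\big[\E[e^{\xi(X)}|Y]\big]\in W\quad\forall\xi\in V\,.
\]
\end{Definition}

\begin{Theorem}[classification for square tables]\label{class}${}$\\
Let $k=l$. Both directions are admissible if and only if
\[
K_r(\theta,p,q)=K_r(\theta)+K_r(p)+K_r(q)+o(r)
\]
and $p,q$ fill a conjugate pair of rational subspaces.
\end{Theorem}

Every integer $d\in\{0,\dots,k-1\}$ occurs. Take the odds ratios of the matrix with $2$ on the diagonal and $1$ elsewhere. Let $V=W$ consist of the functions that are constant on $\{d+1,\dots,k\}$, and draw $[p],[q]$ independently and uniformly from a small ball around $0$ in $V$. Conjugacy follows by symmetry. The case $d=k-1$ shows a real limitation of the postulate: completely random tables cannot be oriented at finite precision.

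\subsection{Odds ratios and marginals}

Put $x:=[P(X|Y=1)]$ and $y:=[P(Y|X=1)]$, so that $P_{ij}\propto\theta_{ij}e^{x_i+y_j}$. Define
\[
f(\eta):=[\theta e^\eta],\qquad g(\xi):=[\theta^Te^\xi],\qquad w:=f(y)\,.
\]
Then
\begin{equation}\label{marg}
[p]=x+f(y),\qquad [q]=y+g(x)\,.
\end{equation}
The kernel $P(Y|X)$ is computably equivalent to $(\theta,y)$, and $P(X|Y)$ to $(\theta,x)$. The derivatives $Df(y)$ and $Dg(x)$ are the two conditional expectation operators. Their product $M$ strictly contracts the norm $\max\xi-\min\xi$. Hence, for given $\theta$, (\ref{marg}) can be locally inverted, and $P$ is equivalent to $(\theta,p,q)$.

Eliminating $y$ yields the map on which our proof is based:
\[
\Psi(z):=f([q]-g(z)),\qquad \Psi(x)=w,\qquad J:=D\Psi(x)=-M\,.
\]
We will use two further properties. First, $\Psi$ is bounded on $E_X$, because $\theta$ is positive. Second, for each integer functional $m$, the function $e^{m\Psi(z)}$ is a quotient of two {\it exponential sums} $\sum_{m'}c_{m'}e^{m'z}$, with integer functionals $m'$ and positive coefficients.

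\begin{Lemma}[consequences of two-way independence]\label{odds}${}$\\
For every precision $R$, the following hold up to $O(S_R+\log R)$.
\begin{enumerate}
\item[(a)] $\theta,p,q$ are jointly independent, $x$ and $y$ are independent given $\theta$, and $K_R(x|\theta)=K_R(w|\theta)=K_R(p)$.
\item[(b)] For a fixed integer matrix $\lambda$, all $s\le R$ and $u\in\{x,w\}$,
\[
K((\lambda u)_s|\theta_R)=K((\lambda u)_s|\theta_R,q_R)=K_s(\lambda[p])\,.
\]
\end{enumerate}
\end{Lemma}

\begin{Proof}
We drop the index $R$ and the error terms. The two factorizations give
\[
K(P)=K(\theta)+K(y|\theta)+K(p)=K(\theta)+K(x|\theta)+K(q)\,.
\]
On the other hand, $K(P)$ is at most $K(\theta)+K(p)+K(q)$, and at most $K(\theta)+K(x|\theta)+K(y|\theta)$. Comparison gives $K(x|\theta)=K(p)$ and $K(y|\theta)=K(q)$, and both upper bounds are attained. This proves the independence statements. Since $\Psi$ is locally invertible,
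\[
K(p)=K(x|\theta,q)=K(w|\theta,q)\le K(w|\theta)=K(w|\theta,x)=K(p|\theta,x)\le K(p)\,.
\]
This completes (a). It also shows that each of $x,w$ is independent of $q$ given $\theta$, and that $p$ is independent of $(\theta,x)$. Moreover $K(p|\theta,w)=K(x|\theta,w)=K(p)$, so $p$ is independent of $(\theta,w)$.

For (b), the complexity of $(\lambda x)_s$ given $\theta$ is thus unchanged by adding $q$ to the condition, or by adding $w$. Given $(\theta,w)$, it equals the complexity of $(\lambda[p])_s$, which is independent of this condition. The argument for $w$ is symmetric.
\end{Proof}

Thus $x$, $\Psi(x)$ and their sum are equally complex and pairwise independent, given $\theta$. We will see that this is possible only if $x$ and $\Psi(x)$ both lie in approximate additive groups.

\subsection{Reduction to a sequence of precisions}

Call a sequence $r_n\to\infty$ {\it reversible} if $S_{\lceil tr_n\rceil}=o(r_n)$ for every $t>0$ and the limits
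\[
\delta_t(\lambda):=\lim_{n\to\infty}K_{\lceil tr_n\rceil}(\lambda[p])/r_n
\]
exist for all integer matrices $\lambda$ and $t\ge0$. The second requirement can always be met by taking a subsequence. The functions $\delta_t(\lambda)$ are nondecreasing and Lipschitz in $t$, vanish at $t=0$, and depend only on the kernel of $\lambda$. We write $\delta_t^U$ if the kernel is $U$, and $\delta_t$ if it is $0$.

The integer functionals $m$ with $\delta_t(m)=0$ for all $t$ form a group, which contains $m$ whenever it contains a nonzero multiple of $m$. Let $V$ be their common kernel and $d:=\dim V$. Then $\delta_t^V=0$ and $\delta_t\le dt$. Every $m$ that does not vanish on $V$ has $\delta_t(m)>0$ for some $t$.

\begin{Lemma}[rigidity along a sequence]\label{local}${}$\\
For every reversible sequence:
\begin{enumerate}
\item[(a)] $MV=V$;
\item[(b)] $\delta_t/t\to d$ as $t\to\infty$;
\item[(c)] if $\delta_t\ge(d-\frac12)t$ for all $t\le1$, then $\delta_t=dt$ for all $t$.
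\end{enumerate}
\end{Lemma}

We first show that this implies both theorems.

\begin{Proof}[Proof of Theorem~\ref{rigid}]
Put $\phi(r):=K_r(p)/r$. For II, choose $R_n\to\infty$ with $S_{R_n}+\log R_n=\epsilon_nR_n$ and $\epsilon_n\to0$. We have $S_r\le S_R+O(\log R)$ for $r\le R$. Hence $r_n:=\lceil\sqrt{\epsilon_n}R_n\rceil$ has a reversible subsequence. Each $\delta_t/t$ is a limit point of $\phi$, so (a) and (b) apply.

For I, every sequence tending to infinity has a reversible subsequence. Let $d$ be the largest dimension of $V$ that occurs. By (b) and $\delta_1\le\dim V$, we have $\limsup\phi=d$. Suppose that $\liminf\phi<d-\epsilon$ for some $0<\epsilon\le1/2$. By (b) and a diagonal argument, $\phi>d-\epsilon$ on intervals $[s_n,T_ns_n]$ with $s_n,T_n\to\infty$. Let $r_n$ be the first precision after the $n$th interval with $\phi(r_n)\le d-\epsilon$. A reversible subsequence satisfies $\delta_t\ge(d-\epsilon)t$ for $t\le1$, and $\delta_1\le d-\epsilon$. Its space $V$ has dimension at least $d-\epsilon$, hence exactly $d$. This contradicts (c). Thus $\phi\to d$.

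Every reversible sequence now has $\delta_t=dt$ and $\dim V=d$. If $m$ does not vanish on $V$, then $\delta_1(m)\ge\delta_1-(d-1)=1$. So the only possible limit points of $K_r(m[p])/r$ are $0$ and $1$. Consecutive terms differ by $o(1)$, and therefore this ratio converges. Hence $V$ is the same for all sequences, and $p$ fills it.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{class}]
Conjugacy means that $f(y+W)\subset f(y)+V$ and $g(x+V)\subset g(x)+W$.

Let both directions be admissible. Lemma~\ref{odds} gives the joint independence. Theorem~\ref{rigid}, applied to $P$ and $P^T$, gives spaces $V,W$ filled by $p,q$. Let $m$ be an integer functional vanishing on $V$. By Lemma~\ref{odds}(b) for $P$ and $P^T$, both $mf(y)$ and $y\bmod W$ have complexity $o(r)$ given $\theta$, while $K_r(y|\theta)=r\dim W+o(r)$. Suppose that $mf$ is not constant on $y+W$. By the sublevel set estimate for analytic functions, the points of $y+W$ near $y$ with $|mf-mf(y)|=O(2^{-r})$ meet $O(2^{(\dim W-c)r})$ cubes of side $2^{-r}$, for some $c>0$. Such a list can be computed from $\theta_r$ and $o(r)$ bits, which contradicts the complexity of $y$. The inclusion for $g$ is symmetric.

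Conversely, assume the stated conditions. By conjugacy, (\ref{marg}) restricts to a local diffeomorphism from $(x+V)\times(y+W)$ to $([p]+V)\times([q]+W)$. With $o(r)$ bits we can compute a point of the latter space to precision $r$, by projecting a fixed rational point near $([p],[q])$ onto it. Given $\theta$, its local preimage yields $x\bmod V$ and $y\bmod W$. Therefore $K_r(x|\theta)\le K_r(p)+o(r)$ and $K_r(y|\theta)\le K_r(q)+o(r)$. Both total complexities are then at most $K_r(\theta)+K_r(p)+K_r(q)+o(r)=K_r(P)+o(r)$.
\end{Proof}

\section{The sum-product structure of Bayes' rule}\label{Sec:SP}

We now prove Lemma~\ref{local}. It is trivial for $d=0$, so let $d\ge1$. We replace $x$ by an approximate group, show that the derivatives of $\Psi$ act on this group, and deduce that it fills $V$.

Write $r=r_n$ and $\rho:=2^{-r}$. Sets and vectors may depend on $n$, and asymptotic notation refers to $n\to\infty$ with all exponents fixed. The symbol $\lesssim$ hides a factor independent of $n$. We write $Q\prec Q'$ if $Q$ is covered by $\rho^{-o(1)}$ translates of $Q'$. A subset is {\it large} if its proportion is $\rho^{o(1)}$. By $N(Q,B)$ we denote the least number of translates of $B$ that cover $Q$; a number in place of $B$ stands for a ball of that radius.

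\subsection{Resolving a distribution into a set of alternatives}

We use two standard facts \cite[Chapters 2 and 6]{TV}. The first combines the Balog--Szemer\'edi--Gowers theorem with the Pl\"unnecke--Ruzsa inequality. If finite sets $Q,\Omega$ have equal size up to a factor $\rho^{o(1)}$, and a large set of pairs in $Q\times\Omega$ has sums in $\Omega$, then $Q$ has a large subset $Q'$ with $|Q'-Q'-Q'|\le\rho^{-o(1)}|Q'|$. The second follows by choosing translates at random from $Q-Q'$:
\begin{equation}\label{cover}
N(Q,Q')\lesssim\frac{|Q-Q'|}{|Q'|}\,\log(2|Q|)\,.
\end{equation}

Choose $R=R_n$ with $R/r\to\infty$ so slowly that $S_R+\log R+K_R([p]\bmod V)=o(r)$.

\begin{Lemma}[sets of alternatives]\label{model}${}$\\
There are finite sets $Z\subset x+V$ and $Z'\subset w+V$ with $\log|Z|=O(R)$, and a bijection $z\mapsto z'=\Psi(z)+O(2^{-R})$ between them, such that:
\begin{enumerate}
\item[(a)] $\max_{z\in Z}|z-x|\to0$;
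\item[(b)] $Z-Z\prec Z$ and $Z'-Z'\prec Z'$;
\item[(c)] for every integer matrix $\lambda$ and $t>0$, we have $N(\lambda Z,\rho^t)=\rho^{-\delta_t(\lambda)+o(1)}$, and each ball of radius $\rho^t$ contains $\lambda z$ for at most a fraction $\rho^{\delta_t(\lambda)-o(1)}$ of the $z\in Z$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
We work on the grid of mesh $2^{-R}$. Put $\omega:=(\theta_R,q_R)$ and $D:=K_R(p)$. From $\omega$ we compute a grid map $\hat\Psi=\Psi+O(2^{-R})$, which is $O(1)$-to-one near $x$. Let $\hat x$ be the rounding of $x$ and $\hat w:=\hat\Psi(\hat x)$.

Let $\Omega$ be the set of grid points of complexity at most $D+o(r)$ given $\theta_R$. By Lemma~\ref{odds} we can choose the error term so that $\hat x,\hat w,\hat x+\hat w\in\Omega$. Call $u$ {\it popular} if $u+v\in\Omega$ for at least $2^{D-o(r)}$ points $v\in\Omega$. For a suitable error term $\hat x$ is popular, because the corresponding set of $v$ is enumerable and contains $\hat w$, and $K(\hat w|\hat x,\theta_R)=D+o(r)$. The same holds for $\hat w$.

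Let $Z_0$ be the set of grid points $u$ with the following properties:
\begin{itemize}
\item $u$ and $\hat\Psi(u)$ are popular elements of $\Omega$;
\item $u-\hat x\in V$ and $\hat\Psi(u)-\hat w\in V$;
\item $u$ lies in the same dyadic cube of side $2^{-\lceil\log r\rceil}$ as $\hat x$;
\item for all $(\lambda,t)$ in a finite list, and $s=\lceil tr\rceil$, the numbers $K((\lambda u)_s|\omega)$ and $K(u|(\lambda u)_s,\omega)$ are at most their values for $u=\hat x$.
\end{itemize}
We let the list exhaust all $\lambda$ and rational $t$ sufficiently slowly. By Lemma~\ref{odds}(b) and the choice of $R$, the set $Z_0$ is enumerable from $\omega$ and $o(r)$ bits. It contains $\hat x$, so $|Z_0|=2^{D+o(r)}$. The last property bounds the number of values $(\lambda u)_s$ by $2^{r\delta_t(\lambda)+o(r)}$, and the size of each fiber by $2^{D-r\delta_t(\lambda)+o(r)}$. Hence (c) holds for every large subset of $Z_0$, and extends to real $t$ by continuity.

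Pass to a large subset on which $\hat\Psi$ is injective. Apply the first standard fact to this subset, and then to the image of the resulting set. Its conclusion is inherited by large subsets, so it holds on both sides. Now (\ref{cover}) gives (b). Finally, translate the two sets by $x-\hat x$ and $w-\hat w$.
\end{Proof}

Put $H:=Z-Z$. By (b), $-Z\prec Z$, and thus every signed sum of boundedly many copies of $Z$ is $\prec Z$. The next lemma uses only (b) and $\log|Z|=O(R)$. It therefore applies equally to $Z'$ and to linear images of either set.

\begin{Lemma}[local pieces]\label{pieces}${}$\\
Let $B'\subset B$ be symmetric convex bodies in $V$, where $B'=\{0\}$ is also allowed.
\begin{enumerate}
\item[(a)] If $Q\prec Z+B'$ and $Q\prec B$, then $Q\prec(H\cap B)+B'$.
\item[(b)] $N(H\cap B,B')=\rho^{o(1)}N(Z,B')/N(Z,B)$.
\item[(c)] All but a fraction $o(1)$ of the $z\in Z$ satisfy $H\cap B\prec(Z-z)\cap B$, uniformly in $z$.
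\end{enumerate}
\end{Lemma}

\begin{Proof}
The intersection of a translate of $Z$ with a translate of $B/2$ lies in a translate of $H\cap B$. This gives $H\cap4B\prec H\cap B$ and the lower bound in (b). For (a), cut $Q$ into pieces lying in one translate of $Z+B'$ and one of $B$. Differences within a piece belong to $(H\cap4B)+2B'$.

For the upper bound in (b), choose $\gtrsim N(Z,B)$ points of $Z$ around which the translates of $4B$ are disjoint. This shows
\[
N(Z,B)\,N(H\cap B,B')\lesssim N(Z+H,B')\le\rho^{-o(1)}N(Z,B')\,.
\]
For (c), all but a fraction $1/r$ of the $z$ have $|(Z-z)\cap B|\ge|Z|/(rN(Z,B/2))$. By (a) and (b), the set $(H\cap B)-((Z-z)\cap B)$ has at most $\rho^{-o(1)}|Z|/N(Z,B)$ elements. Apply (\ref{cover}).
\end{Proof}

An approximate group cannot concentrate near the zeros of an exponential sum:

\begin{Lemma}[non-concentration]\label{nonconc}${}$\\
Let $\Lambda$ be a finite set of integer functionals with distinct restrictions to $V$. Let $\tau,\kappa>0$ satisfy $\delta_\tau(m-m')\ge\kappa\tau$ for all $m\ne m'$ in $\Lambda$, and put $\sigma:=\rho^\tau$. For large $n$, every
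\[
F(z)=\sum_{m\in\Lambda}c_me^{m(z-x)}\quad\hbox{with}\quad\max|c_m|=1
\]
satisfies $|F(z)|\le\sigma^{|\Lambda|}$ for at most a fraction $\sigma^{\kappa/2^{|\Lambda|}}$ of the $z\in Z$.
\end{Lemma}

By the definition of $V$, suitable $\tau,\kappa$ exist for every such $\Lambda$.

\begin{Proof}
Let $Q\subset Z$ have proportion at least $\sigma^{\gamma+o(1)}$ with $\gamma<\kappa$. By Lemma~\ref{model}(c), only $o(|Q|^2)$ pairs in $Q$ have a difference $h$ with $|(m-m')h|<\sigma$ for some $m\ne m'$. There are at most $\rho^{-o(1)}|Z|$ differences in all. So some $h$ with $|(m-m')h|\ge\sigma$ for all $m\neq m'$ makes the proportion of $Q\cap(Q-h)$ at least $\sigma^{2\gamma+o(1)}$.

If $|F|\lesssim\sigma^{|\Lambda|}$ on $Q$, the same bound holds for $F(z+h)-e^{m_0h}F(z)$ on $Q\cap(Q-h)$. This function has no $m_0$ term, and the other coefficients have been multiplied by factors of size $\gtrsim\sigma$. If the lemma fails along a subsequence, we can start with $\gamma=\kappa/2^{|\Lambda|}$ and remove all terms except one with $|c_m|=1$. We obtain $\sigma^{|\Lambda|-1}\lesssim\sigma^{|\Lambda|}$, a contradiction.
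\end{Proof}

\subsection{The algebra of derivatives}

If the integer functional $m$ vanishes on $V$, then $e^{m\Psi}-e^{mw}=O(2^{-R})$ on $Z$. By Lemma~\ref{nonconc} its numerator vanishes identically on $x+V$. Hence $\Psi(x+V)\subset w+V$ and $JV=V$. This proves Lemma~\ref{local}(a).

For $z\in x+V$ define
\[
A(z):=J^{-1}D\Psi(z)|_V\,.
\]
Let $\cL$ be the linear span of these operators and $\cA$ the algebra they generate, with the operator norm. Both contain $A(x)=1$. From now on, ``invariant'' means $\cA$-invariant.

\begin{Lemma}[invariant subspaces]\label{inv}${}$\\
Let $U\subset V$ be invariant.
\begin{enumerate}
\item[(a)] On $x+V$, $\Psi(z)\bmod JU$ depends only on $z\bmod U$.
\item[(b)] $U$ and $JU$ are rational.
\item[(c)] Some limit $e_U\in\cA$ of operators $A(z)$ vanishes on $U$ and induces the identity on $V/U$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Part (a) follows from $D\Psi(z)U\subset JU$.

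(b) The entries of the map $V\to V/U$ induced by $A(z)$ are rational functions on the algebraic torus with Lie algebra $V$. By (a) they are unchanged under translations by $U$. Their stabilizer in the torus is an algebraic subgroup, so all real translations that preserve them form a rational subspace $\hat U\supset U$. For $u\in\hat U$, the function $s\mapsto J^{-1}\Psi(x+su)\bmod U$ has the constant derivative $u\bmod U$. It is bounded, so $u\in U$. Thus $U=\hat U$.

A real functional $c$ vanishes on $JU$ exactly when $c\Psi(z+su)$ is constant in $s$ for all $z\in x+V$ and all integer vectors $u\in U$. Each coordinate of $\Psi(z+su)$ is the logarithm of a rational function of $e^s$. Constancy means that the corresponding combination of their orders vanishes at every point of $\mathbb C$. These are linear equations for $c$ with integer coefficients, so $JU$ is rational.

(c) Choose $u\in U$ such that $u_i=u_{i'}$ only if $\xi_i=\xi_{i'}$ for all $\xi\in U$. As $s\to\infty$, both $g(x+su)$ and $Dg(x+su)$ converge. The limit of the latter takes averages over the indices where $u$ is maximal. It therefore maps $U$ to the constants, i.e., to $0\in E_Y$. So $A(x+su)$ converges to an operator that vanishes on $U$. By (a), each $A(x+su)$ induces the identity on $V/U$.
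\end{Proof}

In particular, $e_V=0$ is a limit of operators $A(z)$. We now quote the sum-product theorem that we need.

\begin{Theorem}[He and de Saxc\'e {\cite[Theorem 2.3]{HS}}]\label{HSthm}${}$\\
Let $G$ be a connected real Lie group with a left-invariant Riemannian metric, and let ${\cal V}$ be a finite-dimensional normed $G$-module. There is a neighborhood ${\cal U}$ of the identity such that for all $\epsilon_0,\kappa>0$ there are $s$ and $\epsilon>0$ with the following property for small $\Delta>0$. Let $\cN\subset{\cal U}$, let ${\cal X}$ be a subset of the unit ball of ${\cal V}$, and assume:
\begin{enumerate}
\item[(i)] for each factor $\pi$ of some Jordan--H\"older series of ${\cal V}$ and all $\zeta\ge\Delta$, we have $N(\pi(\cN),\zeta)\ge\Delta^\epsilon\zeta^{-\kappa}$;
\item[(ii)] for each subspace that is not a submodule, some element of $\cN$ has distance at least $\Delta^\epsilon$ from the identity component of its stabilizer;
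\item[(iii)] for each proper submodule, some element of ${\cal X}$ has distance at least $\Delta^\epsilon$ from it.
\end{enumerate}
Then every vector of norm at most $\Delta^{\epsilon_0}$ is within $\Delta$ of a vector obtained from at most $s$ elements of $\cN$ and ${\cal X}$ by sums, differences and products.
\end{Theorem}

Its hypotheses concern all scales, whereas Lemma~\ref{nonconc} concerns one. Multiplication by a small invertible operator will bridge this difference.

\begin{Lemma}[generating a ball]\label{ball}${}$\\
There is a finite set $\Lambda_0$ of integer functionals, none vanishing on $V$, such that for every $\kappa>0$ there is $C(\kappa)>0$ with the following property. Suppose that $\delta_\tau(m)\ge\kappa\tau$ for all $m\in\Lambda_0$, and put $a:=C(\kappa)\tau$. Let $Z_1\subset Z$ contain at least half of $Z$, and let
\[
\cG:=\{A(z_1)^{-1}A(z):z_1,z\in Z_1\}\,.
\]
Then, for every $t$, each $b\in\cA$ with $\|b\|\le\rho^a$ is within $\rho^t$ of an element obtained from $\cG$ by a number of sums, differences and products that is bounded independently of $n$ and $b$.
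\end{Lemma}

\begin{Proof}
Put $\sigma:=\rho^\tau$. The exponents $c,C_1,C_2,C_3$ below depend on $\kappa$ but not on $\tau$. The polynomials of degree at most $d$ in the entries of $A(z)$ form a finite-dimensional space of functions with a common positive denominator. Let $\Lambda_0$ consist of the differences of the distinct frequencies of their numerators on $V$. By Lemma~\ref{nonconc}, for every function $F$ in this space with norm $\gtrsim1$,
\begin{equation}\label{star}
|F|\le\sigma^{C_1}\ \hbox{ on at most a fraction }\sigma^c\hbox{ of }Z_1\,.
\end{equation}
This applies to $\varphi(A(z))-\beta$ for all unit functionals $\varphi$ on $\cL$ and all $\beta\in\R$. Indeed, $\varphi\circ A$ is nonzero and has $0$ as a limit value, so it is not constant. Fix $z_1\in Z_1$ and put $u:=A(z_1)^{-1}\in\cA$. Then $u\to1$.

{\it Escaping hyperplanes.} By (\ref{star}), the convex hull of $\pm A(Z_1)$ contains the ball of radius $\sigma^{C_1}$ in $\cL$. Choose $j_0$ such that products of $j_0$ elements of $\cL$ span $\cA$. For unit functionals $\varphi$ on $\cA$, the multilinear form $\varphi(ub_1\cdots ub_{j_0})$ on $\cL^{j_0}$ has norm $\gtrsim1$, by compactness. Hence, for every hyperplane in $\cA$, the product set $\cG^{j_0}$ has an element at distance $\gtrsim\sigma^{j_0C_1}$ from it.

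{\it A small invertible element.} Some ball of radius $\sigma^{c/(2d)}$ contains a fraction $\gtrsim\sigma^{c/2}$ of $Z_1$. Fix $z_2\in Z_1$ in this ball. The function $\det(A(z)-A(z_2))$ has norm $\gtrsim1$, since one of its limit values is $\det(-A(z_2))$. By (\ref{star}) its modulus exceeds $\sigma^{C_1}$ at some $z_3\in Z_1$ in the ball. A fixed power $b_0$ of $uA(z_3)-uA(z_2)$ therefore satisfies
\[
\|b_0\|\le\sigma^{C_1+1},\qquad\|b_0^{-1}\|\le\sigma^{-C_2},\qquad C_2\ge1\,.
\]

{\it Non-concentration at all scales.} For $T\ge1$, let $\cN$ consist of $\cG^{j_0}$ and all sums $\sum_{i<j}g_ib_0^i$ with $g_i\in\cG$ and $1\le j\le T$. Let $\pi$ be a Jordan--H\"older factor of $\cA$ as a left module. Apply (\ref{star}) to a diagonal entry of $\pi$. We find $\gtrsim\sigma^{-c}$ elements of $\cG$ whose images are $\gtrsim\sigma^{C_1}$ apart. Take the coefficients $g_i$ from these elements. If two sequences first differ at $i$, the images of their sums differ by
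\[
\big(\pi(g_i-g_i')+O(\sigma^{C_1+1})\big)\,\pi(b_0)^i\,,
\]
which has norm $\gtrsim\sigma^{C_1+C_2i}$. Consequently
\[
N(\pi(\cN),\sigma^t)\ge\sigma^{C_3-ct/C_2}\qquad(0\le t\le T)\,,
\]
with $C_3$ independent of $T$.

{\it Applying Theorem~\ref{HSthm}.} Let $G$ be the identity component of the group of units of $\cA$, acting on ${\cal V}=\cA$ from the left. Take ${\cal X}=\{1\}$, $\epsilon_0=1/4$ and the exponent $c/C_2$. With the resulting $\epsilon$, choose $T>(C_3+j_0C_1+1)/\epsilon$, $T\geq 1$, and $\Delta:=\sigma^T$. The set $\cN$ tends to $1$, and we have just checked (i). The stabilizers in (ii) lie in proper subalgebras, hence in hyperplanes. Condition (iii) holds because $1$ has distance at least $1$ from every non-invertible element.

Thus the ball $B$ of radius $\Delta^{1/4}$ in $\cA$ lies within $\Delta$ of a set $Q$ obtained from $\cG$ by boundedly many operations. Choose $\beta\in Q$ within $\Delta$ of $\Delta^{1/2}\cdot1$. Then $B\subset Q+\beta B$, and iteration gives
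\[
B\subset Q+\beta Q+\dots+\beta^{j-1}Q+\beta^jB\,.
\]
This proves the lemma with $C(\kappa)=T/4$.
\end{Proof}

Fix $a$ as in Lemma~\ref{ball}. For an invariant subspace $U$ and $0\le t\le t'$, put
\[
B(t,t'):=\{h\in V:|h|\le\rho^t,\ {\rm dist}(h,U)\le\rho^{t'}\},\qquad H(t,t'):=H\cap B(t,t')\,.
\]

\begin{Lemma}[linearization]\label{lin}${}$\\
Uniformly for $b\in\cA$ with $\|b\|\le\rho^a$,
\[
b\,H(t,t')\prec H(t,t')+B(2t,2t')\,.
\]
\end{Lemma}

\begin{Proof}
Write $B:=B(t,t')$ and $B':=B(2t,2t')$. Bounded elements of $\cA$ map each of these bodies into a bounded multiple of itself. Put $\tilde z:=J^{-1}z'$, $\tilde Z:=J^{-1}Z'$ and $\tilde H:=\tilde Z-\tilde Z$.

For $z,z_1\in Z$ let $h:=z_1-z$ and $\tilde h:=\tilde z_1-\tilde z$. Up to $O(2^{-R})$, $\tilde h$ is the image of $h$ under an average of operators $A(\cdot)$, which is close to $1$. So if one of $h,\tilde h$ lies in $B$, both lie in $O(1)B$. Taylor's formula, applied in $V$ and, by Lemma~\ref{inv}(a), in $V/U$, then gives
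\[
\tilde h-A(z)h\in O(1)B'\,.
\]
Let $Z_1$ be the set of $z$ for which Lemma~\ref{pieces}(c) holds for $(Z,z)$ and for $(\tilde Z,\tilde z)$. For such $z$, Lemma~\ref{pieces}(a) yields
\[
A(z)(H\cap B)\prec(\tilde H\cap B)+B',\qquad A(z)^{-1}(\tilde H\cap B)\prec(H\cap B)+B'\,.
\]
Hence every $b\in\cG$ satisfies the asserted relation. Among bounded elements of $\cA$, the relation is preserved by products, and by Lemma~\ref{pieces}(a) also by sums and differences. Adding an element of norm $\rho^{t'}$ preserves it too, since such an element maps $B$ into $O(1)B'$. Apply Lemma~\ref{ball}.
\end{Proof}

\subsection{Growth of complexity with precision}

Lemma~\ref{lin} is useful only at scales much finer than $\rho^a$. We must therefore exclude that all the complexity of $x$ sits at coarse scales.

\begin{Lemma}[complexity keeps growing]\label{grow}${}$\\
If $U\ne V$ is invariant, then $\delta^U_t$ is not eventually constant in $t$.
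\end{Lemma}

\begin{Proof}
Suppose it is constant for $t\ge t_0$. Since $U$ is rational and $U\ne V$, it is not identically zero. Choose $0<t_1<t_2$ with $\delta^U_{t_1}<\delta^U_{t_2}$.

Let $Q\subset Z$ be large. By Lemma~\ref{model}(c) and the Cauchy--Schwarz inequality, at least $\rho^{\delta^U_{t_1}+o(1)}|Z|^2$ pairs in $Q$ have their difference in $B(0,t_1)$. Only a negligible part of these have it in $B(0,t_2)$. By Lemma~\ref{pieces}(b), $|H(0,t_1)|=\rho^{\delta^U_{t_1}+o(1)}|Z|$. So there is $h$ with
\[
\rho^{t_2}\le{\rm dist}(h,U)\le\rho^{t_1}
\]
for which $Q\cap(Q-h)$ is large. Iterating, we find $h_1,h_2,\dots$ such that, for each $j$, a large set of $z$ has $z+\sum_{i\in I}h_i\in Z$ for all $I\subset\{1,\dots,j\}$. After passing to a subsequence in $n$, the direction of each $h_i$ in $V/U$ converges to a unit vector $v_i$. Let $v$ be a limit point of the sequence $(v_i)$.

Let $\bar\Psi:=\Psi\bmod JU$, a function on $(x+V)/U$, and fix $j>t_0/t_1$. The derivative $\partial_v^j\bar\Psi$ is not constant. Otherwise $\bar\Psi$ would be a bounded polynomial along the line $x+\R v$, although $\partial_v\bar\Psi(x)\ne0$. We can thus select $j$ of the $h_i$, and relabel them, such that $\partial_{v_1}\cdots\partial_{v_j}\bar\Psi$ is not constant. By Lemma~\ref{inv}(b), some integer functional $m$ vanishing on $JU$ has $m\,\partial_{v_1}\cdots\partial_{v_j}\bar\Psi$ nonconstant.

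Let $\Gamma$ be the iterated finite difference of $\bar\Psi$ with steps $h_1,\dots,h_j$. Uniformly on compact sets,
\begin{equation}\label{diff}
\Gamma(z)=\Big(\prod_{i\le j}{\rm dist}(h_i,U)\Big)\big(\partial_{v_1}\cdots\partial_{v_j}\bar\Psi(z)+o(1)\big)\,.
\end{equation}
On a large subset of $Z$, its values have norm at most $\rho^{t_0}$ and lie within $O(2^{-R})$ of a signed sum of $2^j$ copies of $Z'\bmod JU$. As $\bar\Psi$ is locally bi-Lipschitz, $Z'\bmod JU$ has covering numbers $\rho^{-\delta_t^U+o(1)}$ at the scales $\rho^t$. By Lemma~\ref{pieces}(a) and (b), these values are therefore covered by $\rho^{-o(1)}$ balls of radius $\rho^t$, for every $t\ge t_0$. So $\Gamma$ is constant up to $O(\rho^t)$ on a large set.

Write $e^{m\Gamma}=F_1/F_2$, where $F_1,F_2$ are exponential sums with frequencies in a fixed finite set $\Lambda$. On compact sets they are bounded above and away from zero, uniformly in $n$. For a suitable number $\beta$, we have $F_1-\beta F_2=O(\rho^t)$ on a large set. By Lemma~\ref{nonconc}, all its coefficients are $O(\rho^{t-\tau|\Lambda|})$, with $\tau$ independent of $t$. Thus $m\Gamma$ is constant up to this error on every compact subset of $x+V$. For $t>\tau|\Lambda|+jt_2$, this contradicts (\ref{diff}).
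\end{Proof}

The submodule $\sum_U\cA e_UV$, with $U$ ranging over the maximal proper invariant subspaces, is contained in none of them. It therefore equals $V$. Since $e_U$ factors through $V/U$, we can fix finitely many maximal $U_i$, not necessarily distinct, and $b_i\in\cA e_{U_i}$ of norm at most $1$, such that
\begin{equation}\label{onto}
\bigoplus_iV/U_i\to V,\qquad(v_i)\mapsto\sum_ib_iv_i
\end{equation}
is onto.

\begin{Lemma}[filling all directions]\label{fill}${}$\\
Suppose that for each $U=U_i$ there is $t_U\in[6a,t_*]$ with $\delta^U_{t_U+a}>\delta^U_{t_U}$. Then, for all $T$,
\[
\delta_T\ge dT-C\,t_*\log^2(2+T/t_*)\,,
\]
where $C$ depends only on $d$ and the number of the $U_i$.
\end{Lemma}

\begin{Proof}
Put $L(T):=t_*\log(2+T/t_*)$. In the first two steps we fix $U=U_i$, put $d_U:=\dim V/U$, and denote projection to $V/U$ by a bar.

{\it Step 1: the quotient is almost filled.} The deficiency
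\[
{\rm def}(t,t'):=d_U(t'-t)-(\delta^U_{t'}-\delta^U_t)
\]
is nonnegative and additive over intervals. Suppose that $t\ge6a$ and $\delta^U_{t+a}>\delta^U_t$. By Lemma~\ref{pieces}(b) for $\bar Z$, the set $\overline{H(0,t)}$ contains a $\rho^{t+a}$-separated set $\Sigma$ of size at least $\rho^{-\gamma}$, for some $\gamma>0$. Let $Q$ be the $\rho^{2t}$-neighborhood of $\overline{H(0,t)}$. By Lemma~\ref{lin}, $b\Sigma\prec Q$ whenever $\|b\|\le\rho^a$. Hence a fraction $\rho^{o(1)}$ of the pairs of distinct $v,v'\in\Sigma$ satisfies $b(v-v')\in Q-Q$.

Draw $b$ uniformly from this ball in $\cA$. The module $V/U$ is irreducible, so $b\mapsto bv$ is onto for each $v\ne0$. By compactness of the unit sphere, $b(v-v')$ has a density $\lesssim\rho^{-(t+2a)d_U}$. Averaging over $b$, and using Lemma~\ref{pieces} for the upper bound, we get
\[
\rho^{(t+2a)d_U+o(1)}\le{\rm vol}(Q-Q)\le\rho^{2td_U-(\delta^U_{2t}-\delta^U_t)-o(1)}\,.
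\]
Thus ${\rm def}(t,2t)\le2ad_U$. In particular, $\delta^U$ increases on one of the three intervals of length $a$ that make up $[2t-3a,2t]$. Its left endpoint is at least $3t/2$, and we can repeat the argument from there. Starting at $t_U$, we obtain ${\rm def}(0,T)=O(L(T))$.

{\it Step 2: short vectors suffice.} Let $T\ge t_*$. For $0\le t\le T$ define
\[
\chi(t):=\liminf_{n\to\infty}\frac1r\log_2N\big(\overline{H(t,T)},\rho^{2T}\big)\,.
\]
Step 1 gives $\chi(0)\ge d_UT-O(L(T))$. By Lemma~\ref{pieces}(a), $H(0,T)$ is covered by $\rho^{-dt-o(1)}$ translates of $H(t,T)$. Hence $\chi(t)\ge\chi(0)-dt$.

Let $2t\le T$ and $b:=\rho^ae_U/\|e_U\|$. Since $e_U$ vanishes on $U$, we have $bH(t,T)\subset B(2t,T)$ for large $n$. Lemmas~\ref{lin} and \ref{pieces}(a) give
\[
bH(t,T)\prec H(2t,T)+B(2t,2T)\,.
\]
On $V/U$, the operator $b$ is a constant multiple of $\rho^a$ times the identity. Projecting, we find $\chi(2t)\ge\chi(t)-ad$. Start from $t=T/2^j\in[t_*/2,t_*]$ and double $j$ times. The result is
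\[
\chi(T)\ge d_UT-O(L(T))\,.
\]

{\it Step 3: combining the quotients.} The body $B(T,T)$ is the ball of radius $\rho^T$ for every $U$. By Step 2, the product of the projections of $H(T,T)$ to the spaces $V/U_i$ has, at scale $\rho^{2T}$, the covering number of a ball of radius $\rho^T$, up to a factor $\rho^{O(L(T))}$. The same is then true of its image under $\rho^a$ times the surjection (\ref{onto}). This image is $\sum_i\rho^ab_iH(T,T)$, which is $\prec H(T,T)+B(2T,2T)$ by Lemma~\ref{lin}. Lemma~\ref{pieces}(b) gives
\[
\delta_{2T}-\delta_T\ge dT-O(L(T))\,.
\]
Summation over dyadic intervals proves the lemma.
\end{Proof}

\begin{Proof}[Proof of Lemma~\ref{local}]
Part (a) was shown above. For (b), choose $\tau,\kappa>0$ as in Lemma~\ref{ball}; this is possible by the definition of $V$. Lemma~\ref{grow} provides the numbers $t_U$. Lemma~\ref{fill} then gives $\delta_T\ge dT-o(T)$ as $T\to\infty$.

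For (c), the hypothesis implies $\delta_t(m)\ge\delta_t-(d-1)t\ge t/2$ for $t\le1$ and every $m$ not vanishing on $V$. We may thus take $\kappa=1/2$ and $\tau$ arbitrarily small, so that $a=C(1/2)\tau$ is arbitrarily small. Likewise $\delta^U_t\ge t/2$ for $t\le1$, whereas $\delta^U_{6a}\le6da$. Hence the hypothesis of Lemma~\ref{fill} holds with $t_*=13da$. Letting $\tau\to0$ gives $\delta_T=dT$.
\end{Proof}

\section{Inference rules that follow from rigidity}\label{Sec:Rules}

\subsection{Selecting among Markov equivalent graphs}

Let $P$ now be a strictly positive distribution of finitely many finite variables. A set of nodes is {\it ancestral} if it contains the parents of all its members.

\begin{Theorem}[identification of the graph]\label{dag}${}$\\
Let $G$ be admissible, and let $P$ be faithful to $G$. Assume the following for every ancestral set $C$, every node $X_i\notin C$ with $PA_i\subset C$, and every descendant $X_j$ of $X_i$: for some value $c$, the table $P(X_i,X_j|C=c)$ has full row rank and $P(X_i|C=c)$ fills no rational subspace. Then every admissible DAG contains all arrows of $G$. In particular, $G$ is the only admissible member of its Markov equivalence class.
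\end{Theorem}

\begin{Proof}
Take a topological order of an admissible DAG $G'$, and suppose that it is not an order of $G$. Let $X_j$ be its first node that precedes one of its $G$-parents, and let $C$ be the set of predecessors of $X_j$. Then $C$ is ancestral in $G$, and $X_j$ has a $G$-ancestor $X_i\notin C$ with $PA_i\subset C$.

The set $C\cup\{X_i\}$ is ancestral in $G$. So $P(X_i|c)$ is computed from the kernels of this set, and $P(X_j|X_i,c)$ from the other kernels. Their mutual information is therefore $o(r)$. Since $C\cup\{X_j\}$ is ancestral in $G'$, the same holds for $P(X_j|c)$ and $P(X_i|X_j,c)$. For the value $c$ in the hypothesis, this contradicts Theorem~\ref{rigid}.

The two graphs thus have a common order. For a strictly positive distribution, every order has a smallest compatible Markovian DAG \cite{Pearl}. By faithfulness this is $G$.
\end{Proof}

For binary variables the rank condition is a consequence of faithfulness. Indeed, a directed path from $X_i$ to $X_j$ avoids $C$, so the two variables are dependent given some $c$. {\it An admissible, faithful, strictly positive binary network is therefore identified whenever each parameter $P(X_i=1|pa_i)$ of each node with a child has a dimension strictly between $0$ and $1$.}

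\subsection{A decidable modification}

The quantities $K_r$ refer only to information that data can supply. For a sample of size $N$ and $r=\lfloor\frac13\log_2N\rfloor$, the empirical table is eventually within $2^{-r}$ of $P$, almost surely. The difference in Corollary~\ref{ident} is thus present in the empirical tables and has order $\log N$.

Kolmogorov complexity can also be removed from the statement entirely. Let $C_r(p)$ denote the dyadic cube of side $2^{-r}$ that contains $p$.

\begin{Theorem}[consistency of the Bayes factor]\label{bayes}${}$\\
Let a causal prior draw $P(X)$ from $\mu$ and, independently, $P(Y|X)$ from an arbitrary measure. Assume that the table is almost surely strictly positive and of rank $k$, and that for $\mu$-almost every $p$ the ratio
\[
-\frac1r\log_2\mu(C_r(p))
\]
does not converge to an integer. Then this prior is mutually singular with every prior under which $P(Y)$ and $P(X|Y)$ are independent. The Bayes factor in its favor, computed from an i.i.d.\ sample, tends almost surely to $\infty$ under the first prior and to $0$ under the second.
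\end{Theorem}

\begin{Proof}
All arguments above remain valid relative to an oracle. Choose one that computes the masses of all dyadic cubes under the four factors of the two priors. For each measure $\nu$ computed in this way,
\[
K_r(z)=-\log_2\nu(C_r(z))+O(\log r)
\]
for $\nu$-almost every $z$. The upper bound is Shannon--Fano coding, and the lower bound follows from Kraft's inequality and the Borel--Cantelli lemma. Apply this to the factors and to their products. Almost every positive table of the first prior makes $X\to Y$ admissible, and almost every positive table of the second makes $Y\to X$ admissible. By Theorem~\ref{rigid} and the assumption on $\mu$, the first prior gives measure zero to the tables that admit both. This proves singularity.

The table is almost surely determined by the infinite sample. So the two laws of the sample are singular as well, and martingale convergence gives the limits of the Bayes factor.
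\end{Proof}

For computable priors, the two marginal likelihoods can be computed to any accuracy. If the table is almost surely irreducible, the same proof shows that only the limits $0$ and $k-1$ need to be excluded.

\section{Conclusions}

For strictly positive tables of full rank, we have found what prevents the independence of Markov kernels from orienting an arrow.

\medskip\noindent
(1) Independence in both directions forces the marginal of the variable with fewer values to fill a log-linear family. Fractional dimensions are impossible, and so is a complexity rate that fails to converge. For square tables, conjugate pairs of families account for all exceptions.

\medskip\noindent
(2) For almost every mechanism, the causal factorization is strictly simpler whenever the dimension of the cause distribution is positive but not maximal. At the two extremes the postulate can fail to decide.

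\medskip\noindent
(3) The same asymmetry selects a single graph from a Markov equivalence class, and it yields consistent Bayesian decisions without any regularity assumption on the competing prior.

\medskip
We have not treated tables with zeros or deficient rank, or continuous variables. Our proof also gives no explicit value for the constant in Corollary~\ref{ident}.

\end{document}
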